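\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\hf}{\frac{1}{2}}

\begin{document}

\title[Two Theorems on Convex Equal-Area Polygons]
{Short Proofs of Two Theorems on Convex Equal-Area Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Craizer, Teixeira and da Silva showed that a convex equal-area polygon with at
least six vertices has at least six sextactic edges, and that its total affine
curvature obeys a sharp isoperimetric inequality. We prove both theorems using
only summation by parts and convexity. The first follows from one telescoping
sum, with no division according to the number of sign changes. For the second,
we write the isoperimetric deficit as a sum of squares, so that neither mixed
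areas nor Minkowski's inequality are needed.
\end{abstract}

\maketitle

\section{Introduction}

A convex polygon is called equal-area when the triangle spanned by a vertex and
its two neighbors has the same area at every vertex (\cite{Harel03}). The basic
examples are the \emph{affinely regular polygons}, the images of regular polygons
under affine maps. In \cite{Craizer12}, Craizer, Teixeira and da Silva attach an
affine curvature $\mu$ to the edges of a convex equal-area polygon and prove two
global theorems about it: the six sextactic edges theorem and an affine
isoperimetric inequality. This note gives shorter proofs of both. Section
\ref{section:Review} recalls the smooth models and section \ref{section:Polygons}
fixes the notation. No result from the literature is used in the proofs.

In section \ref{section:Six} we prove the six sextactic edges theorem. The
underlying idea, to test the variation of $\mu$ against a pair of lines, is not
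new. It goes back to Herglotz and Radon (see \cite{Blaschke23}), and it is also the
idea of the proof in \cite{Craizer12}. What we simplify are the two steps that
carry it out. In \cite{Craizer12}, the orthogonality relation is checked monomial
by monomial with the help of the affine normal, and a test function is then built
separately for zero, two and four sign changes. Here the relation is a single
telescoping sum, read off from the definition of $\mu$. The test function comes
from a single rule, which also takes care of equal consecutive curvatures.
Another discrete six vertices theorem, stated in terms of conics through five
consecutive vertices, was proved in \cite{Ovsienko01} by induction, through the
Veronese map.

In section \ref{section:Isoperimetric} we prove the isoperimetric inequality. The
proof in \cite{Craizer12} quotes Minkowski's mixed area inequality, its equality
case, and a theorem of \cite{Harel03}. We replace Minkowski's inequality and its
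equality case by an explicit identity in the heights of the vertices, and we prove
what is needed from \cite{Harel03} in a few lines. The identity reflects a known
fact: on polygons with prescribed edge directions, the area is a quadratic form
with only one positive direction. That fact was obtained by induction in
\cite{Bavard92} and from Minkowski's inequality in \cite{Fillastre17}; see also
\cite{Izmestiev15}. Our choice of the parameter $\lambda$ as a ratio of widths is
taken from Frobenius' inequality for two ovals (\cite{Frobenius15}, see also
\cite{Nadenik65}).

\section{Review of the smooth theorems}\label{section:Review}

This section serves only as motivation. We write $[\cdot,\cdot]$ for the
determinant of two plane vectors.

\paragraph*{Affine curvature}
Let $\gamma$ be a smooth oval with $[\gamma',\gamma'']=1$. Its parameter $s$ is
then the affine arc-length, and the equation $\gamma'''=-\mu\gamma'$ defines the
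affine curvature $\mu$.

\paragraph*{Six vertices}
Mukhopadhyaya proved that $\mu$ has at least six critical points
(\cite{Mukho09}). The independent proof of Herglotz and Radon rests on the
vanishing of $\int\mu'\,q(\gamma)\,ds$ for quadratic $q$ (\cite{Blaschke23}; see
\cite{Thorbergsson02} for the history).

\paragraph*{Total affine curvature}
If $\gamma$ has affine length $L$ and encloses area $A$, then
$\int\mu\,ds\leq L^2/(2A)$, and ellipses are the only extremal ovals
(\cite{Sapiro94}).

\section{Equal-area polygons and their curvature}\label{section:Polygons}

\subsection{Definitions}

Let $P$ be a convex polygon with vertices $P_1,\dots,P_n$, listed counterclockwise,
no three of them collinear. Indices are read modulo $n$, and sums run over a full
period unless otherwise indicated. The edges are $\v_{i+\hf}=P_{i+1}-P_i$. The
polygon is \emph{equal-area} if $[\v_{i-\hf},\v_{i+\hf}]$ does not depend on $i$.
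As in \cite{Craizer12}, we scale $P$ so that
\begin{equation}\label{Normalization}
[\v_{i-\hf},\v_{i+\hf}]=1 .
\end{equation}
Then $[\v_{i+\hf},\v_{i-\hf}+\v_{i+\frac32}]=0$, so the diagonal $P_{i+2}-P_{i-1}$
is a multiple of $\v_{i+\hf}$. The \emph{affine curvature} $\mu_{i+\hf}$ is
defined by
\begin{equation}\label{Curvature}
P_{i+2}-P_{i-1}=(3-\mu_{i+\hf})(P_{i+1}-P_i).
\end{equation}
In terms of the \emph{affine normals} $\n_i=\v_{i+\hf}-\v_{i-\hf}$, this equation
reads
\begin{equation}\label{Normal}
\n_{i+1}-\n_i=-\mu_{i+\hf}\v_{i+\hf}.
\end{equation}
Put $\Delta\mu(i)=\mu_{i+\hf}-\mu_{i-\hf}$. The edge $\v_{i+\hf}$ is
\emph{sextactic} if $\Delta\mu(i)\,\Delta\mu(i+1)\leq0$.

\subsection{Summation by parts}

For periodic sequences $a$ on the edges and $u$ on the vertices, a shift of the
index gives
\begin{equation}\label{Parts}
\sum_i(a_{i-\hf}-a_{i+\hf})\,u_i=\sum_i a_{i+\hf}\,(u_{i+1}-u_i).
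\end{equation}
Both theorems will come from this formula.

\section{The six sextactic edges theorem}\label{section:Six}

The following lemma is equivalent to lemma 4.1 of \cite{Craizer12}. Stating it for
products is what makes the sum telescope.

\begin{lemma}\label{Product}
Let $f$ and $g$ be affine functions on the plane, and write $f_i=f(P_i)$,
$g_i=g(P_i)$. Then $\sum_i\Delta\mu(i)f_ig_i=0$.
\end{lemma}

\begin{proof}
Apply \eqref{Parts} with $a=3-\mu$, and then \eqref{Curvature}:
\begin{align*}
\sum_i\Delta\mu(i)f_ig_i
&=\sum_i(3-\mu_{i+\hf})\big((f_{i+1}-f_i)\,g_{i+1}+f_i\,(g_{i+1}-g_i)\big)\\
&=\sum_i\big((f_{i+2}-f_{i-1})\,g_{i+1}+f_i\,(g_{i+2}-g_{i-1})\big).
\end{align*}
This is zero, since $\sum f_{i+2}g_{i+1}=\sum f_ig_{i-1}$ and
$\sum f_{i-1}g_{i+1}=\sum f_ig_{i+2}$.
\end{proof}

\begin{theorem}[\cite{Craizer12}, theorem 4.2]\label{Six}
A convex equal-area polygon with $n\geq6$ vertices has at least six sextactic
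edges. Moreover, unless $\mu$ is constant, there are six vertices in cyclic order
at which $\Delta\mu$ is alternately positive and negative.
\end{theorem}

\begin{proof}
If $\mu$ is constant, all edges are sextactic. Otherwise $\Delta\mu$ takes both
signs. Call \emph{ascent} a maximal run of consecutive vertices with
$\Delta\mu\geq0$ that contains a vertex with $\Delta\mu>0$. The two edges that join
an ascent to the rest of the polygon lead to vertices with $\Delta\mu<0$. So they
are sextactic and adjoin no other ascent, and both claims follow once we find three
ascents.

By convexity, the line through the midpoints of these two edges strictly separates
the ascent from the other vertices. Thus each ascent has an affine function that is
negative on it and positive at all other vertices. If there were at most two
ascents, let $f$ and $g$ be their functions, using the constant $1$ for a missing
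one. Then $f_ig_i<0$ on the ascents, where $\Delta\mu\geq0$, and $f_ig_i>0$
elsewhere, where $\Delta\mu\leq0$. Hence $\sum_i\Delta\mu(i)f_ig_i<0$, contrary to
lemma \ref{Product}.
\end{proof}

\section{The isoperimetric inequality as a sum of squares}
\label{section:Isoperimetric}

Let $A$ be the area of $P$. Under the normalization \eqref{Normalization}, the
\emph{affine perimeter} is $L=n$. We write $M=\sum_i\mu_{i+\hf}$ for the total
affine curvature.

\begin{theorem}[\cite{Craizer12}, theorem 6.1]\label{Isoperimetric}
Every convex equal-area polygon satisfies
$$
M\leq\frac{L^2}{2A}.
$$
Equality holds exactly for the affinely regular polygons.
\end{theorem}

\subsection{An identity for the deficit}

Rotate $P$ so that no edge is horizontal, and write $P_i=(x_i,y_i)$. Denote by
$\delta_{i+\hf}=y_{i+1}-y_i$ and $\nu_i=\delta_{i+\hf}-\delta_{i-\hf}$ the vertical
components of $\v_{i+\hf}$ and $\n_i$, and set
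$$
w_i=\frac{1}{\delta_{i-\hf}\,\delta_{i+\hf}} .
$$

\begin{lemma}\label{Deficit}
For any $\lambda\in\R$, the numbers $z_i=y_i+\lambda\nu_i$ satisfy
\begin{equation}\label{Squares}
\lambda^2\,(L^2-2AM)=(\lambda L-2A)^2+2A\sum_i w_iz_i^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $s_{i+\hf}=(x_{i+1}-x_i)/\delta_{i+\hf}$. By \eqref{Normalization} and the
definition of $\nu_i$,
$$
w_i=s_{i-\hf}-s_{i+\hf},\qquad
w_i\nu_i=\frac{1}{\delta_{i-\hf}}-\frac{1}{\delta_{i+\hf}} .
$$
So \eqref{Parts} gives
\begin{equation}\label{ThreeSums}
\begin{aligned}
\sum_i w_iy_i^2&=\sum_i(x_{i+1}-x_i)(y_{i+1}+y_i)=-2A,\\
\sum_i w_i\nu_iy_i&=\sum_i\frac{y_{i+1}-y_i}{\delta_{i+\hf}}=L,\\
\sum_i w_i\nu_i^2&=\sum_i\frac{\nu_{i+1}-\nu_i}{\delta_{i+\hf}}=-M.
\end{aligned}
\end{equation}
The first line ends with the trapezoid formula for the area, and the third with
\eqref{Normal}. Therefore $\sum w_iz_i^2=-2A+2\lambda L-\lambda^2M$, which is
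equivalent to \eqref{Squares}.
\end{proof}

\subsection{Proof of the inequality}

Let $P_a$ be the lowest vertex and $P_b$ the highest. By convexity, the height
increases strictly from $P_a$ to $P_b$ and decreases strictly from $P_b$ back to
$P_a$. Thus $w_i>0$ for $i\neq a,b$, and $\nu_a>0>\nu_b$. Take
$$
\lambda=\frac{y_b-y_a}{\nu_a-\nu_b}>0,
$$
so that $z_a=z_b$, and translate $P$ vertically so that $z_a=z_b=0$. The two terms
with negative weight now disappear from \eqref{Squares}, and we conclude that
$L^2\geq 2AM$.

\subsection{The case of equality}

We keep this choice of $\lambda$ and of the origin. By \eqref{Normal},
\begin{equation}\label{Step}
z_{i+1}-z_i=(1-\lambda\mu_{i+\hf})(y_{i+1}-y_i).
\end{equation}
If $L^2=2AM$, then \eqref{Squares} forces every $z_i$ to vanish, and \eqref{Step}
gives $\mu\equiv1/\lambda$.

Conversely, let $\mu$ be constant. Summing \eqref{Step} from $a$ to $b-1$ gives
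$\lambda\mu=1$, and hence $z_i=0$ for all $i$. By \eqref{ThreeSums}, we also have
$\lambda L-2A=\sum w_iy_iz_i=0$. So the right side of \eqref{Squares} is zero and
$L^2=2AM$.

The next proposition completes the proof of theorem \ref{Isoperimetric}. It is
known (\cite{Harel03}, theorem 2), and we include the standard symmetry argument.

\begin{proposition}\label{Regular}
A convex equal-area polygon has constant affine curvature if and only if it is
affinely regular.
\end{proposition}

\begin{proof}
The ratio $3-\mu_{i+\hf}$ in \eqref{Curvature} is an affine invariant, and it is
the same for all edges of a regular polygon.

Now assume that $\mu$ is constant, and let $T$ be the affine map with
$T(P_i)=P_{i+1}$ for $i=1,2,3$. By \eqref{Curvature}, each vertex is the same
affine combination of the three preceding ones, so $T(P_i)=P_{i+1}$ for all $i$.
The linear part $S$ of $T$ then satisfies $S^n=I$, and therefore preserves the
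inner product $\sum_{j=1}^n\langle S^jX,S^jY\rangle$. With respect to this inner
product, $P$ is a convex polygon with equal sides and equal angles, that is, a
regular polygon.
\end{proof}

\end{document}
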